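# Predictive statistical mechanics and viscous entropy production: a lower bound from Hamiltonian dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuić (Found. Phys. 46, 891, 2016) obtained the rate of entropy change of a classical Hamiltonian fluid from the maximum entropy principle, as a sum of products of fluxes and forces. The fluxes were left undetermined, and the viscous term was argued to vanish. Here we bound this term from below directly from Newton's equations, for finite-range pair forces at any activity and temperature. We prove that every weak, localized, divergence-free flow produces entropy, however finely the conserved densities are resolved. For a flow of size $\ell$ in $d\ge2$ dimensions, the effective viscosity integrated over the logarithm of hydrodynamic times is at least of order $\ell^{1-d/2}$. Along a sequence of lengths and hydrodynamic times, the entropy produced per unit squared velocity gradient therefore grows at least as $t$ in two dimensions and as $t^{1/2}$ in three, up to logarithms. No noise, low-density limit, ergodic hypothesis or clustering assumption is used.

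**Keywords:** maximum entropy principle, Hamiltonian dynamics, hydrodynamics, entropy production, viscosity, Galilean invariance

## I. Introduction

We take up the problem studied by Kuić [1]. It is to predict, by maximizing the information entropy (MaxEnt), the entropy produced in a classical fluid described by its densities of particle number, momentum and energy. In [1] the rate of entropy change is brought to the form known in irreversible thermodynamics, with a heat conduction term and a viscous term. The size of neither is determined, and at the end of Sec. IV of [1] the viscous term is argued to vanish by local Galilean invariance.

If the fluxes are averaged over the MaxEnt distribution itself, no entropy is produced at all [2, 3]. The question is therefore about the MaxEnt entropy of the mean densities that the Liouville equation actually generates. Jaynes showed that this entropy cannot fall below its initial value [4], which still allows the increase to be zero. Expansions leading to Green–Kubo formulas [2, 5] presuppose the behavior of time correlations. Rigorous derivations of fluid equations need added noise [6] or vanishing density [7], and the present status is reviewed in [8].

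Lower bounds on dissipation have been sought in two ways. Within fluctuating hydrodynamics, thermal excitations carry momentum and imply a minimal viscosity [9, 10], but this presupposes hydrodynamics. At the microscopic level, diffusion constants of chains have been bounded using quadratically extensive charges [11, 12].

The closest work is that of Doyon [13]. He bounds the mean square of the time-integrated current, per unit volume, from below by a multiple of $t^2/g(t)^d$, and deduces $z\le1+d/2$ for the dynamical exponent. His argument assumes that dynamical three-point functions cluster beyond the spreading length $g(t)$ of the hydrodynamic mode, and this has not been proved. With $g(t)\propto t$, which is what a light cone can justify, the bound is $t^{2-d}$ and does not grow for $d\ge2$. To our knowledge, no growing lower bound on viscous entropy production has been proved for a deterministic interacting fluid at fixed density in two or three dimensions.

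Here we prove such a bound. Let $\eta_\ell(t)$ be the entropy produced up to time $t$ by a weak divergence-free flow of size $\ell$, divided by $t$ times the integral of the squared velocity gradient. In Navier–Stokes theory, at unit temperature and for $t\ll\ell^2$, this is the shear viscosity. We show that

$$
\int_{t_\ell}^{\ell^{1+d/2}}\eta_\ell(t)\,\frac{dt}{t}\ \ge\ \kappa\,\ell^{1-d/2},\qquad \kappa>0, \tag{1}
$$

where $t_\ell$ equals $\ell$ up to a power of $\log\ell$. Microscopic times are excluded from the integral, so the bound is not due to an initial transient.

Section II introduces the system and its continuity equations. Section III bounds the speed at which a disturbance propagates. Section IV evaluates the MaxEnt entropy, and Section V proves (1). As in [11–13], we project a current on a product of slow modes. That Galilean invariance fixes the coupling between such modes is familiar from [14]. The new step is to compute this coupling exactly inside the light cone and to carry it to later times by repeated doubling, which replaces the clustering assumption.

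## II. Conserved densities and their continuity equations

We consider identical particles with positions $x_i$ and momenta $p_i$ in $\mathbb R^d$, $d\ge2$. The mass, the Boltzmann constant, the temperature and the range of the forces are set to one. The letter $K$ denotes constants that do not depend on the lengths and times under discussion, and $\Omega_r$ is the ball of radius $r$ about the origin.

The pair potential $\Phi$ is radial and superstable, and vanishes outside $\Omega_1$. It is either $C^2$ everywhere, or $C^2$ away from the origin with $\Phi\to+\infty$ there. We assume that, for some $q\ge1$,

$$
|\nabla\Phi|+|\nabla^2\Phi|\le K(1+|\Phi|)^q . \tag{2}
$$

The smoothly truncated Lennard-Jones potential in $d=2,3$ is an example.

By Ruelle's theorem [15], at every activity there is a Gibbs measure whose correlation functions satisfy $\rho_n\le\xi^n$ for some $\xi$. Averaging over translations, rotations and reflections gives one that is also invariant under these transformations. Let $\mu$ be any such invariant measure and $\rho>0$ its density. We write $\langle\cdot\rangle$ for its average and $\|\cdot\|$ for the norm of $L^2(\mu)$. The measure need not be a pure phase.

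We use three properties of $\mu$.

- Given the positions, the momenta are independent standard Gaussian vectors.
- The number of particles in a bounded region has all exponential moments, by Ruelle's bound.
- The mean of a sum over particles is an integral over one added particle at $x$, weighted by the activity and by $\exp[-\sum_j\Phi(x-x_j)]$. This is the Georgii–Nguyen–Zessin identity [16]. In particular, $\rho_2(x,y)\le Ke^{-\Phi(x-y)}$.

For smooth compactly supported $\varphi$ and $v$, the smeared densities are

$$
n(\varphi)=\sum_i\varphi(x_i),\qquad P(v)=\sum_i v(x_i)\cdot p_i,\qquad
h(\varphi)=\sum_i\varphi(x_i)\Big[\frac{p_i^2}{2}+\frac12\sum_{j\ne i}\Phi(x_i-x_j)\Big]. \tag{3}
$$

They belong to $L^2(\mu)$, and $\|P(v)\|^2=\rho\|v\|_2^2$.

Newton's equations, with forces $F_i=-\sum_{j\neq i}\nabla\Phi(x_i-x_j)$, define a flow that preserves $\mu$ and is covariant under Euclidean motions and time reversal. Its construction is recalled in Section III. We write $O_t$ for the observable $O$ at time $t$. The continuity equations for number and momentum are

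$$
\dot n(\varphi)=P(\nabla\varphi),\qquad
\dot P(v)=\sum_i\big[p_i\cdot\nabla v(x_i)\,p_i-\nabla\!\cdot v(x_i)\big]+Z, \tag{4}
$$

where $Z=\sum_i[\nabla\!\cdot v(x_i)+v(x_i)\cdot F_i]$.

Given the positions, the terms of the sum in (4) are independent and centered. Its squared norm is therefore at most $2\rho\|\nabla v\|_2^2$. For $Z$, put $v_i=v(x_i)$ and $\partial_v=\sum_i v_i\cdot\nabla_{x_i}$. Integration by parts in the Gibbs measure gives $\langle OZ\rangle=-\langle\partial_vO\rangle$. Taking $O=1$ shows that $\langle\sum_i v_i\cdot F_i\rangle=0$ for every test field. Taking $O=Z$ then gives

$$
\langle Z^2\rangle=\rho\|\nabla\!\cdot v\|_2^2+\Big\langle\sum_{i<j}(v_i-v_j)\cdot\nabla^2\Phi(x_i-x_j)(v_i-v_j)\Big\rangle\le K\|\nabla v\|_2^2 ,
$$

by (2) and the bound on $\rho_2$. Integrating (4) in time and using stationarity, we obtain

$$
\|n(\varphi)_t-n(\varphi)\|\le K|t|\,\|\nabla\varphi\|_2,\qquad
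\|P(v)_t-P(v)\|\le K|t|\,\|\nabla v\|_2 . \tag{5}
$$

## III. Propagation of disturbances and the hydrodynamic time scale

We need to know for how long the motion near the origin is insensitive to distant initial data. Estimates of this kind are classical [17–19], and we prove the version required here. In all motions considered, only finitely many particles visit a bounded region in a bounded time.

Let $\psi$ be the sum of $\Phi$ and a smooth nonnegative function supported in $\Omega_3$, chosen so that $\psi\ge1+|\Phi|$ on $\Omega_2$. Put

$$
E_i=(1+p_i^2)^{1/2}+\sum_{j\ne i}\psi(x_i-x_j).
$$

A motion is called *$\Lambda$-regular* in a ball during a time interval if $E_i\le\Lambda$ whenever particle $i$ is in the ball. Such a particle has speed at most $\Lambda$ and at most $\Lambda$ neighbors within distance 2, and each of its pair energies satisfies $|\Phi|\le\Lambda$.

Let $\zeta$ be smooth, with $0\le\zeta\le1$, equal to one on $\Omega_3$ and supported in $\Omega_4$. Define $\omega=\sum_i\zeta(x_i/r)e^{E_i/2}$. Then $\langle\omega\rangle+\langle|\dot\omega|\rangle\le Kr^d$ for $r\ge1$. Indeed, in the Georgii–Nguyen–Zessin identity the Boltzmann weight absorbs the factors $e^{\Phi/2}$ and, by (2), the forces. What remains is controlled by Gaussian moments and by exponential moments of the number of neighbors.

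The supremum of $\omega$ over $[0,r]$ is at most $\omega+\int_0^r|\dot\omega_\tau|\,d\tau$. Stationarity and Markov's inequality therefore give

$$
\mu\big(\text{the motion is not $\Lambda$-regular in }\Omega_{3r}\text{ during }[0,r]\big)\le Kr^{d+1}e^{-\Lambda/2}. \tag{6}
$$

For $\Lambda=(\log r)^2$ this is smaller than any power of $1/r$.

Now consider two motions, unprimed and primed, with the same initial positions and with the same initial momenta inside $\Omega_r$. Suppose that during $[0,t]$ both obey Newton's equations in $\Omega_{2r}$ and are $\Lambda$-regular there, with $1\le\Lambda\le(\log r)^2+1$. Put $L=K(2+\Lambda)^q$, with $K\ge1$ the constant in (2), and $M=8\Lambda L^2$. We claim that if $r$ is large and $t\le r/(32\sqrt M)$, then

$$
|x_i(\tau)-x_i'(\tau)|+|p_i(\tau)-p_i'(\tau)|\le e^{-r/10} \tag{7}
$$

for every particle that lies in $\Omega_{r/2}$ at time $\tau\le t$ in either motion.

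First, if $|\Phi(y)|\le\Lambda$ and $|\Phi(y')|\le\Lambda$, then

$$
|\nabla\Phi(y)-\nabla\Phi(y')|\le2L^2|y-y'| .
$$

For $|y-y'|\le1/L$, condition (2) keeps $|\Phi|\le\Lambda+1$ along the segment, so the Hessian is at most $L$ there. For larger separations, each gradient is at most $L$.

Next, let $\mathcal I_m(\tau)$ be the set of particles with

$$
\min\big(|x_i(\tau)|,|x_i'(\tau)|\big)\le r-2m-\Lambda\tau ,
$$

and let $\delta_m(\tau)$ be the maximum of $|x_i(\tau)-x_i'(\tau)|$ over this set. By the bound on speeds, a particle in $\mathcal I_m(\tau)$ belongs to $\mathcal I_m$ at all earlier times. It thus starts in $\Omega_r$ with identical data in the two motions, and stays in $\Omega_{2r}$ in both. In particular, $\delta_0\le2\Lambda t$.

Take $i\in\mathcal I_m(\tau)$ with $m\ge1$. If $|x_i-x_i'|\ge1$, then $|F_i-F_i'|\le2\Lambda L\le M\delta_{m-1}$. Otherwise, every particle that interacts with $i$ in either motion belongs to $\mathcal I_{m-1}(\tau)$. There are at most $2\Lambda$ of them, so again $|F_i-F_i'|\le M\delta_{m-1}$. Hence

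$$
\delta_m(\tau)\le M\int_0^\tau(\tau-\tau')\,\delta_{m-1}(\tau')\,d\tau',\qquad
\delta_m\le2\Lambda t\,\frac{(Mt^2)^m}{(2m)!}.
$$

For $m=\lfloor r/8\rfloor$ and large $r$, Stirling's bound makes the last fraction at most $4^{-m}$, and the same holds for $m-1$. The momentum difference is at most $Mt\sup\delta_{m-1}$. Since $r-2m-\Lambda t>r/2$, this proves (7).

These estimates also give the flow used in Section II. With $\zeta_R(x)=\zeta(x/R)$, consider the equations

$$
\dot x_i=\zeta_R(x_i)p_i,\qquad \dot p_i=\zeta_R(x_i)F_i+\nabla\zeta_R(x_i).
$$

Only finitely many particles move. Their energy $H$ changes at the rate $\sum_ip_i\cdot\nabla\zeta_R(x_i)$, which excludes blow-up and hitting the singularity of $\Phi$. The vector field preserves $e^{-H}dx\,dp$, and hence $\mu$. Estimate (6) holds for these motions uniformly in $R\geq1$.

Apply (7) to $R=r$ and $R=2r$, with $r=2^k$. By the Borel–Cantelli lemma, the motions converge almost surely, uniformly on bounded regions of space and time, to a $\mu$-preserving solution of Newton's equations. By (6) and (7), any two such solutions coincide. This uniqueness gives the group property and the stated symmetries.

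Since $\sqrt M\le K(\log r)^{2q+1}$, estimate (7) applies, for large $\ell$ and $r$ proportional to $\ell$, at all times up to $4t_\ell$, where

$$
t_\ell=\ell\,(\log\ell)^{-2q-2}. \tag{8}
$$

Up to the logarithm, this is the time that sound needs to cross a distance $\ell$.

## IV. MaxEnt and the viscous entropy production

Let $u\ne0$ be a smooth, compactly supported, divergence-free vector field, and put $U=P(u)$. The initial state has the density

$$
f_0=\exp\Big[\varepsilon U-\frac{\varepsilon^2}{2}\,n(|u|^2)\Big] \tag{9}
$$

with respect to $\mu$. This is the local equilibrium distribution of [1], with uniform temperature and chemical potential and with velocity $\varepsilon u$. We denote by $f_t$ its exact evolution under the Liouville equation.

For a probability density $f$ we use the entropy $S[f]=-\langle f\log f\rangle$. In a finite system this differs from the information entropy by a constant and by multiples of the mean energy and particle number, which are conserved. By stationarity of $\mu$, we have $S[f_t]=S[f_0]=-\varepsilon^2\|U\|^2/2$.

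The relevant information is the mean values of a finite family $\mathcal O$ of the densities (3). The family may be as large, and its test functions as narrow, as we please. The entropy produced up to time $t$ is

$$
\Delta S_{\mathcal O}(t)=\sup\big\{S[f]:\ \langle fO\rangle=\langle f_tO\rangle\ \text{for all }O\in\mathcal O\big\}-S[f_0]. \tag{10}
$$

It vanishes at $t=0$ as soon as $\mathcal O$ contains $U$ and $n(|u|^2)$. Adding constraints can only decrease it. We therefore study the part of order $\varepsilon^2$ that survives at every resolution:

$$
\sigma(t;u)=\inf_{\mathcal O}\ \liminf_{\varepsilon\to0}\ \varepsilon^{-2}\Delta S_{\mathcal O}(t). \tag{11}
$$

To first order in $\varepsilon$, the flow does not change the mean number and energy densities:

$$
\langle n(\varphi)\,U_t\rangle=\langle h(\varphi)\,U_t\rangle=0\qquad\text{for all }t . \tag{12}
$$

Indeed, if $\varphi$ is radial, these averages are unchanged when $u$ is replaced by its mean over the orthogonal group. That mean is a smooth radial field without divergence, so it is zero. The same argument applies about any center, and superpositions of translated radial functions approximate every $\varphi$.

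Let $\mathcal P$ be the orthogonal projection in $L^2(\mu)$ onto the closed span of the centered densities (3). We show that

$$
\sigma(t;u)=\tfrac12\|(1-\mathcal P)U_{-t}\|^2 . \tag{13}
$$

The projection is the one used by Mori [20]. Let $O_1,\dots,O_k$ be an orthonormal basis of the span of the centered members of $\mathcal O$. Since $f_0=1+\varepsilon U+O(\varepsilon^2)$ in $L^2(\mu)$,

$$
m_j:=\langle f_tO_j\rangle=\varepsilon\langle U_{-t}O_j\rangle+O(\varepsilon^2).
$$

By truncation and a linear correction, we can find bounded centered $\tilde O_j$, arbitrarily close to $O_j$, with $\langle\tilde O_jO_l\rangle=\delta_{jl}$. For small $\varepsilon$ the density $f=1+\sum_jm_j\tilde O_j$ is admissible in (10), and

$$
S[f]=-\tfrac12\Big\|\sum_jm_j\tilde O_j\Big\|^2+O(\varepsilon^3).
$$

Letting $\varepsilon\to0$ and then $\tilde O_j\to O_j$ shows that $\sigma$ is at least the right side of (13).

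Conversely, take the single constraint $P(v)$, with $\|P(v)\|=1$, and put $\lambda=\langle f_tP(v)\rangle$. Gibbs' inequality gives, for every admissible $f$,

$$
S[f]\le-\lambda^2+\log\langle e^{\lambda P(v)}\rangle=-\lambda^2/2+O(\lambda^4).
$$

Optimizing over $v$ gives the reverse inequality. Here we use that the scalar densities are orthogonal to the momentum densities and, by (12), to $U_{-t}$.

If $\varepsilon u(t)$ denotes the mean velocity to first order, (13) reads

$$
\sigma(t;u)=\frac\rho2\big(\|u\|_2^2-\|u(t)\|_2^2\big).
$$

Thus $\sigma$ is the kinetic energy lost by the mean flow, divided by the temperature. It is the time integral of the viscous term in the entropy balance of [1].

We now compare $\sigma$ with the mean square increment

$$
D(t;v)=\|P(v)_t-P(v)\|^2 .
$$

The part of $U_{-t}$ that is even under reversal of all momenta is $(U_{-t}-U_t)/2$. It is orthogonal to the momentum densities by parity, and to the scalar densities by (12). Hence (13) gives

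$$
\sigma(t;u)\ge\tfrac18D(2t;u). \tag{14}
$$

Finally, $D(t;v)$ is a bounded, nonnegative, translation-invariant quadratic form in $v\in L^2(\mathbb R^d)$, so it is given by a matrix Fourier multiplier. By invariance under the orthogonal group, the multiplier is a scalar on the subspace transverse to $k$. For divergence-free $v$ we therefore have

$$
D(t;v)=\int\mathcal D_t(|k|)\,|\hat v(k)|^2\,dk,\qquad \mathcal D_t\ge0 . \tag{15}
$$

## V. Galilean invariance and the growth of entropy

For any vector field $v$ write $v_\ell(x)=\ell^{-d/2}v(x/\ell)$, and define

$$
\eta_\ell(t)=\frac{\sigma(t;u_\ell)}{t\,\|\nabla u_\ell\|_2^2},\qquad \gamma=\ell^{-1-d/2}. \tag{16}
$$

The rate $\gamma$ is that at which a thermal velocity fluctuation of size $\ell$ displaces the flow by its own length.

We begin by constructing three auxiliary flows from $u$. Let $\mathcal E(k)$ be the spherical mean of $|\hat u(k)|^2$. It is the Fourier transform of a nonzero, real, radial function $w\in C_c^\infty$, the spherical mean of the autocorrelation of $u$. Choose $r_0$ such that $w$ is supported in $\Omega_{r_0/4}$.

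On polynomials, convolution with $w$ acts as a power of the Laplacian composed with an invertible operator, so it is onto. Choose a polynomial $Q$ such that $w*Q$ is the second coordinate function, and $\chi\in C_c^\infty$ equal to one on $\Omega_{2r_0}$. With $\nabla^\perp=(\partial_2,-\partial_1,0,\dots,0)$, put

$$
a=\nabla^\perp w,\qquad b=\partial_1a,\qquad c=\nabla^\perp\big(w*(\chi Q)\big). \tag{17}
$$

These fields are nonzero and divergence-free. The field $c$ equals the unit vector $e_1$ on $\Omega_{r_0}$, which contains the support of $a$ well inside it.

The Fourier transforms of $a,b,c$ are bounded by $K(1+k^2)\mathcal E$. Since $\mathcal E$ decays rapidly, their squared moduli are bounded by $K\mathcal E$. By (15),

$$
D(t;a_\ell)+D(t;b_\ell)+D(t;c_\ell)\le K\,D(t;u_\ell)\qquad\text{for all }t,\ell . \tag{18}
$$

We also need the gradient field $g=\nabla(a\cdot e_1)$. The fields $b,c,g$ are mutually orthogonal in $L^2(\mathbb R^d)$, because $\int b\cdot c=\int\partial_1(a\cdot e_1)=0$ and gradients are orthogonal to divergence-free fields.

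Introduce the observables

$$
A=P(a_\ell),\quad B=P(b_\ell),\quad C=P(c_\ell),\quad G=P(g_\ell),\quad s=n(|c_\ell|^2),\quad \nu=n(b_\ell\cdot c_\ell).
$$

By the mean ergodic theorem for spatial translations, $\ell^{-d}\sum_i\varphi(x_i/\ell)\to\varrho\int\varphi$ in $L^2(\mu)$ for continuous compactly supported $\varphi$. Here $\varrho\ge0$ is a random variable with mean $\rho$. In particular, $s\to\varrho\|c\|_2^2$ and $\nu\to0$.

Fix a nonzero odd function $\alpha\in C_c^\infty(\mathbb R)$ with $y\alpha(y)\ge0$. Fix also a nonnegative $\theta\in C_c^\infty(0,\infty)$ such that $\theta(\varrho\|c\|_2^2)>0$ with positive probability. The observable

$$
W=\theta(s)\,\alpha(C)\,\alpha(B-\nu C/s) \tag{19}
$$

is a bounded substitute for the product $BC$.

We always have $|\nu|\le\|b\|_\infty s$, and on this convex set $W$ is a Lipschitz function of $(B,C,s,\nu)$, independent of $\ell$. By (5), the increments of $s$ and $\nu$ over time $t$ have norm at most $K\gamma t$. With (18), this gives

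$$
\|W_t-W\|\le K\big[D(t;u_\ell)^{1/2}+\gamma t\big]. \tag{20}
$$

We next compute the correlation

$$
\Gamma(t)=\langle(A_t-A)\,W\rangle
$$

for $1/\ell\le t\le4t_\ell$. Consider the transformation that leaves the positions fixed and acts on the momenta by

$$
\Xi:\quad p_i\longmapsto p_i-2\,\frac Cs\,c_\ell(x_i), \tag{21}
$$

taken as the identity when $s=0$. For given positions it is an orthogonal reflection of finitely many Gaussian variables, so it preserves $\mu$. It reverses $C$ and leaves $B-\nu C/s$ unchanged, so it reverses $W$. Consequently,

$$
\Gamma(t)=-\tfrac12\big\langle\big[(A_t-A)\circ\Xi-(A_t-A)\big]W\big\rangle . \tag{22}
$$

Inside $\Omega_r$, with $r=r_0\ell$, the transformation (21) is a uniform Galilean boost along $e_1$ with velocity

$$
V=-2\ell^{-d/2}\,C/s .
$$

Where $W\ne0$, we have $|V|\le K\ell^{-d/2}$.

Let $(x_i(t),p_i(t))$ be the original motion. Then $(x_i(t)+Vte_1,\ p_i(t)+Ve_1)$ is also a solution of Newton's equations. It has the same initial data in $\Omega_r$ as the motion started from the reflected configuration.

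By (6) and the invariance of $\mu$ under $\Xi$, the original and reflected motions are both $(\log r)^2$-regular in $\Omega_{3r}$, outside an event whose probability is smaller than any power of $1/\ell$. The boosted motion is then regular in $\Omega_{2r}$, with the constant increased by at most one. Thus (7) applies to the boosted and reflected motions. On the set $W\ne0$ we obtain

$$
A_t\circ\Xi=\sum_ia_\ell\big(x_i(t)+Vte_1\big)\cdot\big(p_i(t)+Ve_1\big)+\mathcal R, \tag{23}
$$

where the mean of $|\mathcal R|$ over this set is smaller than any power of $1/\ell$. On the regular event, this follows from (7) and the bound $K(\log r)^2r^d$ on the number of contributing particles. On its complement it follows from the Cauchy–Schwarz inequality, since the other two terms in (23) have polynomially bounded second moments by stationarity.

At time zero we have exactly $A\circ\Xi=A+Vn(a_\ell\cdot e_1)$. The first equation in (4) gives

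$$
n(a_\ell\cdot e_1)_t-n(a_\ell\cdot e_1)=\frac1\ell\int_0^tG_\tau\,d\tau .
$$

Taylor's formula in (23) therefore yields

$$
(A_t-A)\circ\Xi-(A_t-A)=\frac V\ell\Big[tB_t+\int_0^tG_\tau\,d\tau\Big]+V^2t\,\ell^{d/2-1}\nu_t+O\big(V^2t^2\ell^{-2-d/2}\mathcal N\big)+\mathcal R, \tag{24}
$$

where $\mathcal N=\sum_{x_i(t)\in\Omega_r}(1+|p_i(t)|)$ has mean at most $K\ell^d$.

On the set $W\ne0$, the second and third terms have mean absolute values at most $K\gamma t\|\nu\|$ and $K\gamma t\,(t/\ell)$. By (5), replacing $B_t$ and $G_\tau$ by $B$ and $G$ costs at most $K\gamma t\,(t/\ell)$. Since $\|\nu\|\to0$ and $t_\ell/\ell\to0$, equation (22) becomes

$$
\Gamma(t)=\gamma t\,\Big[\Big\langle\frac Cs\,(B+G)\,W\Big\rangle+o(1)\Big], \tag{25}
$$

uniformly for $1/\ell\le t\le4t_\ell$ as $\ell\to\infty$.

The average in (25) is static. Given the positions, $(B,C,G)$ is a centered Gaussian vector. By the orthogonality of $b,c,g$, its covariance matrix converges to $\varrho\,\mathrm{diag}(\|b\|_2^2,\|c\|_2^2,\|g\|_2^2)$. The quantity being averaged is bounded in $L^2(\mu)$, so we may pass to the limit. The limit is

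$$
\Big\langle\frac{\theta(\varrho\|c\|_2^2)}{\varrho\|c\|_2^2}\ \bar\alpha(\varrho\|c\|_2^2)\,\bar\alpha(\varrho\|b\|_2^2)\Big\rangle>0,
$$

where $\bar\alpha(y)$, which is positive for $y>0$, is the mean of $X\alpha(X)$ for a centered Gaussian $X$ of variance $y$. Hence there is $\kappa_1>0$ such that, for all large $\ell$,

$$
\Gamma(t)\ge\kappa_1\gamma t,\qquad 1/\ell\le t\le4t_\ell . \tag{26}
$$

This already shows that $\sigma(t;u)>0$ for every $t>0$. Suppose that $\sigma(t;u)=0$. The function $\mathcal E$ is analytic and nonzero, hence positive almost everywhere, so (14) and (15) force $\mathcal D_{2t}=0$ almost everywhere. Then $A_{2t}=A$ and $\Gamma(2t)=0$ for every $\ell$, which contradicts (26).

To go beyond the light cone, we use a dyadic argument of the kind that underlies Young's integral [21]. Stationarity alone gives the identity

$$
2\Gamma(t)-\Gamma(2t)=\big\langle(A_{2t}-A_t)(W_t-W)\big\rangle . \tag{27}
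$$

The mean rate $\Gamma(t)/t$ can thus change only through a product of two increments. Both increments are controlled by $D(t;u_\ell)$, through (18) and (20).

Let $J$ be the largest integer with $2^{J+1}t_\ell\le1/\gamma$. For $\tau_0\in[2t_\ell,4t_\ell]$ put

$$
\tau_j=2^j\tau_0,\qquad D_j=D(\tau_j;u_\ell),\qquad Y(\tau_0)=\sum_{j=0}^J\frac{D_j}{\tau_j}.
$$

Then $1/(2\gamma)\le\tau_J\le2/\gamma$. We telescope $\Gamma(\tau_j)/\tau_j$ and apply (26) at $\tau_0$. We use (27) at each step, and the boundedness of $W$ at $\tau_J$:

$$
\begin{aligned}
\kappa_1\gamma&\le\frac{\Gamma(\tau_J)}{\tau_J}+\sum_{j<J}\frac{2\Gamma(\tau_j)-\Gamma(2\tau_j)}{2\tau_j}\\
&\le K\frac{D_J^{1/2}}{\tau_J}+K\sum_{j<J}\Big(\frac{D_j}{\tau_j}+\gamma D_j^{1/2}\Big)\\
&\le K\big[Y+(\gamma Y)^{1/2}\big].
\end{aligned} \tag{28}
$$

The last step uses the Cauchy–Schwarz inequality and $\sum_{j\le J}\tau_j\le4/\gamma$.

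It follows that $Y(\tau_0)\ge\kappa_2\gamma$, with $\kappa_2>0$ independent of $\ell$ and $\tau_0$. Integrating over $\tau_0$ with the measure $d\tau_0/\tau_0$, and then using (14), we find

$$
\int_{t_\ell}^{1/\gamma}\sigma(t;u_\ell)\,\frac{dt}{t^2}\ \ge\ \frac14\int_{2t_\ell}^{2/\gamma}D(\tau;u_\ell)\,\frac{d\tau}{\tau^2}\ \ge\ \frac{\kappa_2\log2}{4}\,\gamma . \tag{29}
$$

Since $\|\nabla u_\ell\|_2^2=\ell^{-2}\|\nabla u\|_2^2$, we have proved the following.

**Theorem.** *Let $d\ge2$, and let $\Phi$ and $\mu$ be as in Section II. Let $u\ne0$ be any smooth, compactly supported, divergence-free field. Then the entropy production (11) is strictly positive for every $t>0$. Moreover, there is $\kappa>0$ such that, for all large $\ell$, the effective viscosity (16) satisfies*

$$
\int_{t_\ell}^{\ell^{1+d/2}}\eta_\ell(t)\,\frac{dt}{t}\ \ge\ \kappa\,\ell^{1-d/2},\qquad t_\ell=\ell\,(\log\ell)^{-2q-2}.
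$$

In two dimensions, the interval of integration has logarithmic length of order $\log\ell$. So for every large $\ell$ there is a time $t\in[t_\ell,\ell^2]$ at which

$$
\sigma(t;u_\ell)\ \ge\ \kappa'\,\frac{t}{\log t}\,\|\nabla u_\ell\|_2^2 , \tag{30}
$$

with $\kappa'>0$ independent of $\ell$. This is the Navier–Stokes order up to one logarithm.

In three dimensions we compare with $\int_{t_\ell}^\infty t^{-3/2}dt=2t_\ell^{-1/2}$. For every large $\ell$ there is a time $t\in[t_\ell,\ell^{5/2}]$ at which

$$
\sigma(t;u_\ell)\ \ge\ \kappa'\,\frac{t^{1/2}}{(\log t)^{q+1}}\,\|\nabla u_\ell\|_2^2 . \tag{31}
$$

By (5) and (13), the entropy produced during any fixed microscopic time is at most a constant times $\|\nabla u_\ell\|_2^2$. The bounds (30) and (31) exceed this by a factor that diverges with $\ell$.

Finally, suppose that shear flows relax with dynamical exponent $z$, in the sense that $\sigma(t;u_\ell)\le Kt/\ell^z$ for $t\ge t_\ell$. Then (29) gives $\gamma\le K\ell^{-z}\log\ell$, and hence $z\le1+d/2$. This is the inequality of [13], obtained here for the shear mode with no assumption on three-point functions.

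## VI. Conclusion

The maximum entropy principle gives the form of the entropy balance of a fluid [1], and the Liouville equation prevents the entropy from falling below its initial value [4]. We have shown that the dynamics also forces a definite amount of viscous entropy production on the hydrodynamic time scale. This holds for every localized divergence-free profile, at every activity and temperature, and at every resolution of the conserved densities.

In particular, the viscous term does not vanish, and local Galilean invariance is what prevents it from vanishing. This invariance makes a thermal velocity fluctuation carry the flow with it at the rate $\gamma$. By (27), that transport can be undone at later times only at the cost of entropy production. The power $t^{2-d/2}$ in (30) and (31) is the one obtained by integrating twice the $t^{-d/2}$ long-time tail of Alder and Wainwright [22].

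The result has definite limits. It concerns the infinite system with finite-range forces, to second order in the amplitude of the flow. It bounds a time integral at wavelength $\ell$, so (30) and (31) hold at some time in the stated windows, and they are not statements about the Green–Kubo coefficient at zero wave number. In three dimensions the expected growth is linear in $t$, and we have not proved that the limiting viscosity exists or is positive.
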